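\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Integrable symplectic birational maps from Jordan algebras]
{Commuting systems of integrable symplectic birational maps from cubic Jordan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Petrera and Suris found cubic Hamilton functions in every even dimension whose Kahan-Hirota-Kimura discretizations are symplectic, are completely integrable, and form commuting systems. For generic parameters, their systems are direct sums of systems with one degree of freedom. We extend their result to a family whose building blocks have arbitrarily many degrees of freedom and do not split. Every semisimple complex Jordan algebra of rank three, with cubic norm $N$, gives a block with the Hamilton function $N(q)-N(p)+\nu\la p,q\ra$. We show that its discretization preserves an explicit rational perturbation of the canonical symplectic form and has a complete set of rational integrals in involution. In dimension six this gives an invariant symplectic structure for the discrete three-wave system. Direct sums of blocks over commutative Frobenius algebras yield commuting systems of maps, among them those of Petrera and Suris.
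\end{abstract}

\section{Introduction}

In \cite{PS4dim,PS6dim}, Petrera and Suris considered homogeneous cubic Hamilton functions $H$ in dimension $2m$ subject to
\begin{equation}\label{PS}
A(\nabla^2H)=(\nabla^2H)A^{\rm T},\qquad A^{\rm T}J=JA,
\end{equation}
where $J$ is the standard symplectic matrix and $A$ is a constant matrix. For generic $A$ they showed, with detailed proofs for $m=2,3$, that the Kahan-Hirota-Kimura discretization is symplectic, is completely integrable, and belongs to a commuting system of such maps. A Lie-Poisson counterpart appeared in \cite{PSLP}. Such behaviour is exceptional: the numerical evidence in \cite{CMOQ} indicates that for a general cubic $H$ with $m\ge2$ no symplectic form is preserved.

After complexification, a generic system \eqref{PS} is a direct sum of $m$ planar systems (Proposition \ref{prop split}), and in the plane all cubic Hamilton functions lead to integrable symplectic maps \cite{CMOQ}. Here we prove the same three properties for a larger family, in which the degrees of freedom interact.

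The new systems are parametrized by a number $\nu$ and a semisimple complex Jordan algebra $\cJ$ of rank three, of dimension $d$, with cubic norm $N$. The phase space is $V=\cJ\oplus\cJ$, with the symplectic form $\omega=\la dp\wedge dq\ra$, and
\begin{equation}\label{H}
H(p,q)=N(q)-N(p)+\nu\la p,q\ra .
\end{equation}
The family includes the series
\begin{equation}\label{spin}
H=\frac12\,q_0\sum_{a=1}^nq_a^2-\frac12\,p_0\sum_{a=1}^np_a^2+\nu\sum_{a=0}^np_aq_a
\qquad(d=n+1\ge2),
\end{equation}
and four systems of dimensions $12$, $18$, $30$ and $54$, the last with the symmetry group $E_6$. For all but finitely many stepsizes $2\ep$, the discretization $\Phi$ of \eqref{H} has the following properties.

\begin{itemize}
\item It preserves a rational symplectic form $\Omega'=\omega+O(\ep^2)$. It also preserves a symplectic form $\Omega=\omega+O(\ep^2)$ which is holomorphic near the origin and invariant under the symmetry group. For $d\le3$ the two forms coincide (Theorem \ref{th form}).
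\item It has $d$ functionally independent rational integrals in involution with respect to $\Omega'$, so it is completely integrable. For $d\ge3$ it has $2d-3$ independent rational integrals (Theorems \ref{th integrals} and \ref{th Liouville}).
\item It lies outside the family of \cite{PS4dim,PS6dim}. The function \eqref{H} satisfies \eqref{PS} only for scalar $A$, and the system is not a direct sum of smaller ones (Proposition \ref{prop indec}). This holds in every even dimension $2d\ge4$.
\item The systems \eqref{H} and arbitrary planar cubic systems can be taken over commutative Frobenius algebras and added. The resulting maps come in commuting systems with a common symplectic form and a common complete set of integrals (Theorem \ref{th commute}). The generic systems of \cite{PS4dim,PS6dim} are the case where all blocks are planar and homogeneous and all algebras are $\C$.
\end{itemize}

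For $d=3$ and $\nu=0$, the system \eqref{H} is the three-wave system. Petrera, Pfadler and Suris \cite[Sect.~11]{PPS} found three integrals and an invariant volume form for its discretization. To our knowledge no invariant symplectic structure was known. We obtain one by conjugating the map to the discrete Darboux map \cite{KS}. A link between the symmetric Darboux map and the discrete Euler top was found in \cite{PSsph}. The Poisson bracket we use for the Darboux map is the classical $q$-oscillator bracket of Bazhanov, Mangazeev and Sergeev \cite{BS,BMS,Ser}. The passage from $d=3$ to $d>3$ uses a symplectic cross-section, in the spirit of \cite{GS}, and the argument shift method \cite{MF,PY}.

Sect.~\ref{sect HK} recalls the discretization. The systems are defined in Sect.~\ref{sect family}, and their algebraic properties are derived in Sect.~\ref{sect algebra}. The three-wave map is treated in Sect.~\ref{sect 3w}. The general results follow in Sect.~\ref{sect integrals} (integrals), Sect.~\ref{sect form} (symplectic structure), Sect.~\ref{sect Liouville} (complete integrability) and Sect.~\ref{sect commute} (commutativity). We work over $\C$, and $(i,j,k)$ always denotes a permutation of $(1,2,3)$.

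\section{General properties of the Kahan-Hirota-Kimura discretization}
\label{sect HK}

Let $f(x)=Q(x,x)+Bx+c$ be a quadratic vector field, with $Q$ symmetric and bilinear. Its discretization \cite{K,HK} with stepsize $2\ep$ is
\begin{equation}\label{Kahan}
\frac{\wt x-x}{2\ep}=Q(x,\wt x)+\frac12B(x+\wt x)+c .
\end{equation}
Solving for $\wt x$ gives the \emph{Kahan map}
\[
\wt x=\Phi_f(x,\ep)=x+2\ep\,(I-\ep f'(x))^{-1}f(x).
\]
Equation \eqref{Kahan} shows that $\Phi_{-f}=\Phi_f^{-1}$, so the map is birational. It also shows that $\Phi_f$ commutes with linear symmetries of $f$, restricts to invariant linear subspaces, and acts on a direct sum summand by summand.

Let $f=J\nabla H$, where $H$ is any polynomial of degree at most three. By \cite[Propositions 3 and 5]{CMOQ}, the map $\Phi_f$ has the integral
\begin{equation}\label{tH}
\wt H=H+\frac{2\ep}{3}(\nabla H)^{\rm T}(I-\ep f')^{-1}f,
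\end{equation}
which is even in $\ep$, and it preserves the standard volume form divided by $\det(I-\ep f')$. In the plane it therefore preserves the symplectic form
\begin{equation}\label{planar}
dp\wedge dq/\det(I-\ep f').
\end{equation}
Formula \eqref{tH} shows that $\wt H$ is invariant under all linear symplectic symmetries of $H$.

We define Hamiltonian vector fields by $\iota_{X_h}\omega=dh$, and put $\{g,h\}=X_h(g)$.

\section{A family of Hamiltonian systems on Jordan algebras}
\label{sect family}

Let $\cJ$ be the complexification of a Euclidean Jordan algebra of rank three. Write $L(y)$ for multiplication by $y$, $\tr$ for the trace, $N$ for the determinant, and $\la y,z\ra=\tr(yz)$. Define $y^\#$ and $y\times z$ by
\[
dN_y(z)=\la y^\#,z\ra,\qquad y\times z=(y+z)^\#-y^\#-z^\# .
\]
We use the following standard facts, see \cite{FK}.

\smallskip
(J1) There are orthonormal idempotents $e_1,e_2,e_3$, with $e_ie_j=0$ and with sum $1$, and an orthogonal Peirce decomposition
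\[
\cJ=\C e_1\oplus\C e_2\oplus\C e_3\oplus\cJ_1\oplus\cJ_2\oplus\cJ_3 .
\]
The operator $L(e_i)$ acts as $0$ on $\cJ_i$ and as $\frac12$ on $\cJ_j\oplus\cJ_k$. One has $\cJ_i\cJ_j\subset\cJ_k$ and $\cJ_i\cJ_i\subset\C e_j\oplus\C e_k$. For $z=z_1+z_2+z_3$ with $z_i\in\cJ_i$,
\[
N\Big(\sum y_ie_i+z\Big)=y_1y_2y_3-\frac12\sum y_i\la z_i,z_i\ra+N(z).
\]
In particular, $e_i\times e_i=0$, $e_i\times e_j=e_k$, $e_i\times z_i=-z_i$ and $e_i\times z_j=0$.

\smallskip
(J2) The space $\fg=\{L(y):\tr y=0\}\oplus{\rm Der}\,\cJ$ is a reductive Lie algebra, and ${\rm Tr}(\xi\eta)$ is a non-degenerate invariant form on it. The operators $L(y)$ are symmetric, their commutators are derivations, and derivations are skew-symmetric. The corresponding connected group $G\subset GL(\cJ)$ preserves $N$.

\smallskip
The equations of motion for \eqref{H} are
\begin{equation}\label{ode}
\dot p=q^\#+\nu p,\qquad \dot q=p^\#-\nu q .
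\end{equation}
Their Kahan map $\Phi$ is given by
\begin{equation}\label{map}
\begin{aligned}
(1-\ep\nu)\,\wt p-(1+\ep\nu)\,p&=\ep\,q\times\wt q,\\
(1+\ep\nu)\,\wt q-(1-\ep\nu)\,q&=\ep\,p\times\wt p .
\end{aligned}
\end{equation}
We assume $\ep\ne0$ and $\ep^2\nu^2\ne1$, and put
\[
\kappa=\frac{\ep^2}{1-\ep^2\nu^2}.
\]

The list of algebras is as follows. For Hermitian $3\times3$ matrices over the reals, the complex numbers, the quaternions and the octonions, we get $d=6,9,15,27$. For the sum of $\C$ and a spin factor of dimension $n\ge2$, we get \eqref{spin} in suitable canonical coordinates. The case $n=2$ is $\cJ=\C^3$, with $N(p)=p_1p_2p_3$.

We also admit \eqref{spin} with $n=1$. Up to a rescaling, it is the restriction of the system on $\C^3\oplus\C^3$ to the subspace $p_2=p_3$, $q_2=q_3$. We call all these systems \emph{Jordan systems}. Unless stated otherwise we assume $d\ge3$. The case $d=2$ is completed at the end of Sect.~\ref{sect Liouville}.

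\section{General algebraic properties of the vector fields}
\label{sect algebra}

Condition \eqref{PS} says that the operator $R=A^{\rm T}$ is self-adjoint with respect to $\omega$ and commutes with $f'(x)$ for all $x$, see \cite{PS6dim}.

\begin{proposition}\label{prop split}
If $A$ in \eqref{PS} has $m$ distinct eigenvalues, then the system is a direct sum of $m$ planar Hamiltonian systems.
\end{proposition}
\begin{proof}
The generalized eigenspaces of $R$ are mutually $\omega$-orthogonal, hence symplectic. There are $m$ of them, so they are planes. Every $f'(x)$ preserves them, so $\nabla^2H$ is block diagonal.
\end{proof}

\begin{proposition}\label{prop indec}
For a Jordan system with $d\ge2$, every $\omega$-self-adjoint operator $R$ commuting with all $f'(x)$ is scalar. In particular, the system is not a direct sum of smaller Hamiltonian systems.
\end{proposition}
\begin{proof}
The operator $R$ commutes with the maps
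\[
f'(p,q)-f'(0):\ (p',q')\mapsto(q\times q',\,p\times p').
\]
The operators $p'\mapsto p\times p'$ have no common kernel; for $d\ge3$, already $p=1$ gives an invertible one, by (J1). Thus the maps with $q=0$ have the common kernel $0\oplus\cJ$, which must be preserved by $R$. The same holds for $\cJ\oplus0$. Hence $R=R_1\oplus R_2$, and $R_2=R_1^*$ by self-adjointness. Commutation gives
\begin{equation}\label{centre}
p\times R_1p'=R_2(p\times p')=p'\times R_1p,
\end{equation}
and the same with $R_1$ and $R_2$ exchanged.

Let $d\ge3$. Taking $p=p'=e_i$ in \eqref{centre}, we get $e_i\times R_1e_i=0$. Therefore $R_1e_i=a_ie_i+z_{ij}+z_{ik}$, with $z_{ij}\in\cJ_j$ and $z_{ik}\in\cJ_k$. Taking $p=e_j$, $p'=e_i$, we get $a_ie_k-z_{ij}=a_je_k-z_{ji}$. So all $z_{ij}$ vanish, and all $a_i$ equal one number $a$. Now $1\times R_1p=p\times R_11=a\,(1\times p)$ for all $p$, whence $R_1=aI$.

For $d=2$ we have $N=\frac12p_0p_1^2$, and \eqref{centre} says that $(\nabla^2N)R_1$ is symmetric. This forces $R_1$ to be upper triangular with equal diagonal entries. The same applies to $R_2=R_1^{\rm T}$, so $R_1$ is scalar.

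Finally, the projector onto a proper direct summand would be a non-scalar $R$.
\end{proof}

The group $G$ acts on $V$ by $g\cdot(p,q)=(gp,g^{-*}q)$, where $g^{-*}=(g^*)^{-1}\in G$. This action preserves $\omega$ and $H$, so it commutes with $\Phi$. For $\xi\in\fg$, its generator is $\xi_V=(\xi p,-\xi^*q)$, with the Hamilton function $\mu_\xi=\la\xi p,q\ra$. Since $(gp)^\#=g^{-*}p^\#$, the polynomials
\[
\sigma_1=\la p,q\ra,\qquad\sigma_2=\la p^\#,q^\#\ra,\qquad\sigma_3=N(p)N(q)
\]
are $G$-invariant. Let $t_1,t_2,t_3$ be the roots of
\[
\chi(t)=t^3-\sigma_1t^2+\sigma_2t-\sigma_3 .
\]
We call a point \emph{regular} if these roots are distinct and non-zero.

The six-dimensional subspace
\[
S=\Big\{p=\sum p_ie_i,\ \ q=\sum q_ie_i\Big\}
\]
is invariant under \eqref{ode} and carries the system of the algebra $\C^3$. On $S$ we have $t_i=p_iq_i$. Denote the restriction of $\Phi$ to $S$ by $\Phi_S$, and let $\pi:G\times S\to V$ be the map $\pi(g,x)=g\cdot x$. Then
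\begin{equation}\label{intertwine}
\Phi\circ\pi=\pi\circ({\rm id}\times\Phi_S).
\end{equation}
Put $W=\bigoplus_k(\cJ_k\oplus\cJ_k)$, so that $V=S\oplus W$ and $\dim W=2d-6$. For $a_1+a_2+a_3=0$, let
\[
\tau_a=\sum a_i\Big(p_i\frac{\partial}{\partial p_i}-q_i\frac{\partial}{\partial q_i}\Big).
\]
This is the restriction to $S$ of $\xi_V$ with $\xi=L(\sum a_ie_i)$.

\begin{lemma}\label{lem slice}
For all $\xi\in\fg$,
\begin{equation}\label{diag}
\la e_i,\xi e_j\ra=0\quad(i\ne j),\qquad\sum_i\la e_i,\xi e_i\ra=0 .
\end{equation}
At a regular point $x\in S$, the tangent space to the $G$-orbit is the sum of $W$ and the plane of the vectors $\tau_a(x)$. In particular, $\pi$ is a submersion at $(g,x)$ for every $g$.
\end{lemma}
\begin{proof}
Invariance of $N$ gives $\la y^\#,\xi y\ra=0$. For $y=\sum y_ie_i$ we have $y^\#=y_2y_3e_1+y_3y_1e_2+y_1y_2e_3$, and comparing coefficients yields \eqref{diag}. By \eqref{diag}, the $S$-component of $\xi_V(x)$ is of the form $\tau_a(x)$, and all $\tau_a(x)$ occur.

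For $z\in\cJ_k$, the operators $E^\pm=L(z)\pm2[L(z),L(e_j)]$ lie in $\fg$ and are adjoint to each other. By (J1), $E^+$ sends $e_j$ to $z$ and annihilates $e_i,e_k$, while $E^-$ sends $e_i$ to $z$ and annihilates $e_j,e_k$. Hence
\[
E^+_V(x)=(p_jz,\,-q_iz),\qquad E^-_V(x)=(p_iz,\,-q_jz).
\]
The determinant of the coefficients is $t_i-t_j\neq0$, so these vectors span $\cJ_k\oplus\cJ_k$.
\end{proof}

To each simple root $t_i$ we attach the vector
\begin{equation}\label{pi}
p^{(i)}=\frac{t_i^2\,p-t_i\,q\times p^\#+N(p)\,q^\#}{\chi'(t_i)},
\end{equation}
and the vector $q^{(i)}$ obtained by exchanging $p$ and $q$. On $S$, the $e_i$-components of $q\times p^\#$ and $N(p)q^\#$ are $p_i(t_j+t_k)$ and $p_it_jt_k$. Therefore $p^{(i)}=p_ie_i$ on $S$. By equivariance,
\begin{equation}\label{pi2}
p^{(i)}\circ\pi=p_i\,ge_i,\qquad q^{(i)}\circ\pi=q_i\,g^{-*}e_i .
\end{equation}

\section{The three-wave map}
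\label{sect 3w}

We use the following functions of the roots:
\[
m_i=1-\kappa t_i,\qquad c_i=m_j+m_k-m_i,\qquad\Delta=(1-\kappa\sigma_1)^2-4\kappa^3\sigma_3 .
\]
Expanding, one finds $c_j+c_k=2m_i$ and
\begin{equation}\label{Delta}
\Delta=c_i^2-4\kappa t_im_jm_k=4m_1m_2m_3-c_1c_2-c_2c_3-c_3c_1 .
\end{equation}
Near the origin we take principal branches of logarithms and square roots, and put
\begin{equation}\label{F}
F_i=-\frac1{4\kappa}\log\frac{\Delta}{c_i^2}=t_i+O(\kappa),\qquad
\Theta_S=\frac12\sum F_i\,d\log\frac{q_i}{p_i}.
\end{equation}

\begin{theorem}\label{th 3w}
The map $\Phi_S$ preserves the ratios $m_1:m_2:m_3$ and the rational symplectic form
\begin{equation}\label{OmegaS}
d\Theta_S=-\frac1{8\kappa}\sum_{i=1}^3d\log\frac{\Delta}{c_i^2}\wedge d\log\frac{q_i}{p_i}
=\sum_{i=1}^3dp_i\wedge dq_i+O(\ep^2).
\end{equation}
\end{theorem}

\begin{proof}
Both claims are rational identities, so it suffices to prove them near the origin. Put
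\[
u_i=\frac{\ep p_i}{1-\ep\nu},\quad v_i=\frac{\ep q_i}{1+\ep\nu},\quad
\wh u_i=\frac{\ep\wt p_i}{1+\ep\nu},\quad\wh v_i=\frac{\ep\wt q_i}{1-\ep\nu}.
\]
Then $u_iv_i=1-m_i$ and $\wh u_i\wh v_i=1-\wt m_i$, and \eqref{map} becomes
\begin{equation}\label{uv}
\wh u_i-u_i=v_j\wh v_k+v_k\wh v_j,\qquad\wh v_i-v_i=u_j\wh u_k+u_k\wh u_j .
\end{equation}
The solution is
\begin{equation}\label{sol}
\wh u_i=\frac{c_jc_ku_i+2c_im_iv_jv_k}{\Delta},\qquad
\wh v_i=\frac{c_jc_kv_i+2c_im_iu_ju_k}{\Delta}.
\end{equation}
Indeed, substituting \eqref{sol} gives
\begin{align*}
\Delta\,(\wh u_i-v_j\wh v_k-v_k\wh v_j)
&=\big(c_jc_k-2c_km_k(1-m_j)-2c_jm_j(1-m_k)\big)u_i\\
&\quad+c_i(2m_i-c_j-c_k)\,v_jv_k .
\end{align*}
The last term vanishes. By $2m_k=c_i+c_j$ and $2m_j=c_i+c_k$, the coefficient of $u_i$ equals the last expression in \eqref{Delta}. The other equation in \eqref{uv} follows by symmetry.

Now introduce the local coordinates
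\[
P_i=\gamma_iu_i,\qquad Q_i=\gamma_iv_i,\qquad\text{where}\quad\gamma_i=\frac{2\sqrt{m_j}\sqrt{m_k}}{c_i}.
\]
By \eqref{Delta},
\[
s_i:=\sqrt{1-P_iQ_i}=\sqrt\Delta/c_i .
\]
Put $\wh P_i=\gamma_i\wh u_i$ and $\wh Q_i=\gamma_i\wh v_i$, with the same factors $\gamma_i$. Since $c_jc_k\gamma_j\gamma_k=2c_im_i\gamma_i$, formulas \eqref{sol} turn into the discrete Darboux map
\begin{equation}\label{Darboux}
\wh P_i=\frac{P_i+Q_jQ_k}{s_js_k},\qquad\wh Q_i=\frac{Q_i+P_jP_k}{s_js_k}.
\end{equation}
Multiplying out, we get the analogue of the spherical sine law:
\begin{equation}\label{sine}
1-\wh P_i\wh Q_i=\frac{\Gamma}{s_j^2s_k^2},\qquad
\Gamma=1-\sum P_lQ_l-P_1P_2P_3-Q_1Q_2Q_3 .
\end{equation}
After multiplication by $c_i^2=\Delta/s_i^2$, this reads
\[
c_i^2-4(1-\wt m_i)\,m_jm_k=\frac{\Delta\,\Gamma}{(s_1s_2s_3)^2}.
\]
Subtract it from $c_i^2-4(1-m_i)m_jm_k=\Delta$. We see that $(m_i-\wt m_i)m_jm_k$ does not depend on $i$. Hence neither does $\wt m_i/m_i$, which is the first claim.

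The $\gamma_i$ are homogeneous of degree zero in $m_1,m_2,m_3$, so they are integrals. Therefore, in the coordinates $(P,Q)$, the map $\Phi_S$ is
\[
(P,Q)\mapsto(\rho\wh P,\ \rho^{-1}\wh Q),\qquad\rho=\frac{1+\ep\nu}{1-\ep\nu}.
\]
Moreover,
\[
\sum\frac{dP_i\wedge dQ_i}{1-P_iQ_i}=-\frac12\sum d\log s_i^2\wedge d\log\frac{Q_i}{P_i}=4\kappa\,d\Theta_S .
\]
The scaling by $\rho$ preserves this form. The proof is completed by the following statement.

\begin{lemma}\label{lem Darboux}
The map \eqref{Darboux} preserves the Poisson bracket whose only non-zero values on the coordinates are $\{P_i,Q_i\}=-\{Q_i,P_i\}=1-P_iQ_i$.
\end{lemma}
\end{proof}

\noindent\emph{Proof of Lemma \ref{lem Darboux}.}
The corresponding statement for a companion map of \eqref{Darboux} is known \cite{BS,BMS,Ser}. We check the version needed here. Write $A_i=P_i+Q_jQ_k$ and $B_i=Q_i+P_jP_k$. The $s_i$ are in involution, and
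\[
\{P_i,\log s_i\}=-\tfrac12P_i,\qquad\{Q_i,\log s_i\}=\tfrac12Q_i .
\]
If $\{a,b\}=0$, then $ab\,\{A/a,B/b\}=\{A,B\}-B\{A,\log b\}+A\{B,\log a\}$. This gives
\begin{align*}
s_1s_2s_3^2\,\{\wh P_1,\wh P_2\}
&=Q_3(s_1^2-s_2^2)+\tfrac12A_2(P_1-Q_2Q_3)\\
&\qquad-\tfrac12A_1(P_2-Q_1Q_3)=0,\\
s_1s_2s_3^2\,\{\wh P_1,\wh Q_2\}
&=-P_1Q_2s_3^2+\tfrac12B_2(P_1-Q_2Q_3)\\
&\qquad+\tfrac12A_1(Q_2-P_1P_3)=0,\\
s_2^2s_3^2\,\{\wh P_1,\wh Q_1\}
&=s_1^2-P_3Q_3s_2^2-P_2Q_2s_3^2\\
&\qquad-B_1Q_2Q_3-A_1P_2P_3=\Gamma .
\end{align*}
By \eqref{sine}, the last equation says that $\{\wh P_1,\wh Q_1\}=1-\wh P_1\wh Q_1$. The remaining brackets follow by permuting the indices and by exchanging $P$ and $Q$, which changes the sign of the bracket. \qed

\section{Integrals of motion}
\label{sect integrals}

Put
\[
\bar m=\frac{m_1+m_2+m_3}{3}=1-\frac{\kappa\sigma_1}{3},\qquad
\lambda_i=\frac{t_i-\sigma_1/3}{\bar m}=\frac{\bar m-m_i}{\kappa\,\bar m}.
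\]
Then $\sum\lambda_i=0$ and $c_i=\bar m(1+2\kappa\lambda_i)$, so that
\begin{equation}\label{Fdiff}
F_i-F_j=\frac1{2\kappa}\log\frac{1+2\kappa\lambda_i}{1+2\kappa\lambda_j}.
\end{equation}
Thus the $\lambda_i$ and the differences $F_i-F_j$ are functions of each other. By Theorem \ref{th 3w}, all of them are integrals of $\Phi_S$.

\begin{theorem}\label{th integrals}
The map $\Phi$ has the $\fg^*$-valued rational integral $M$ with the components
\begin{equation}\label{M}
M_\xi=\frac{\la\xi p,q\ra}{1-\frac{\kappa}{3}\la p,q\ra}\qquad(\xi\in\fg).
\end{equation}
It also has the $G$-invariant rational integrals $\wt H$,
\[
\Lambda_2=\sum\lambda_i^2=\frac{2\sigma_1^2-6\sigma_2}{3\bar m^2},\qquad
\Lambda_3=\lambda_1\lambda_2\lambda_3=-\frac{\chi(\sigma_1/3)}{\bar m^3}.
\]
\end{theorem}
\begin{proof}
Apply \eqref{diag} to $g^{-1}\xi g\in\fg$. We get
\begin{equation}\label{Mpi}
M_\xi\circ\pi=\sum\lambda_i\,\la e_i,g^{-1}\xi g\,e_i\ra .
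\end{equation}
So $M\circ\pi$, $\Lambda_2\circ\pi$ and $\Lambda_3\circ\pi$ depend only on $g$ and the $\lambda_i$, and are invariant under ${\rm id}\times\Phi_S$. By \eqref{intertwine} and Lemma \ref{lem slice}, the functions $M$, $\Lambda_2$, $\Lambda_3$ are $\Phi$-invariant on an open set, hence everywhere. For $\wt H$, see Sect.~\ref{sect HK}.
\end{proof}

\section{Invariant symplectic structure}
\label{sect form}

Near a regular point of $S$ we label the roots $t_i$ holomorphically and define the 1-forms
\[
\theta_i=\frac{\la p^{(i)},dq\ra-\la q^{(i)},dp\ra}{2t_i},\qquad
\eta_i=\frac12\,d\log\frac{\tr q^{(i)}}{\tr p^{(i)}},\qquad\alpha_i=\theta_i-\eta_i .
\]
Put $\bar F=\frac13(F_1+F_2+F_3)$.

\begin{theorem}\label{th form}
{\rm(a)} The form
\begin{equation}\label{Omega}
\Omega=d\sum F_i\,\theta_i
\end{equation}
extends to a $G$-invariant holomorphic symplectic form on the ball where $|\kappa|\,\|x\|^2$ is less than a fixed constant. It satisfies $\Omega=\omega+O(\ep^2)$, and $\Phi^*\Omega=\Omega$ near the origin.

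{\rm(b)} The form
\begin{equation}\label{Omega'}
\Omega'=\sum dF_i\wedge\eta_i+d\bar F\wedge\sum\alpha_i+d\sum\lambda_i\alpha_i
\end{equation}
is closed and is rational in $(x,\kappa)$. It satisfies $\Omega'=\omega+O(\ep^2)$ and $\Phi^*\Omega'=\Omega'$. For all but finitely many $\ep$ it is generically non-degenerate.

For $d=3$, both forms coincide with \eqref{OmegaS}.
\end{theorem}

\begin{proof}
Let $\Theta=\sum F_i\theta_i$. Consider the left-invariant 1-forms $\vartheta_i=\la e_i,g^{-1}dg\,e_i\ra$ on $G$. By \eqref{diag}, their sum is zero. From \eqref{pi2} and \eqref{diag},
\[
\pi^*\la p^{(i)},dq\ra=p_i\,dq_i-t_i\vartheta_i,\qquad
\pi^*\la q^{(i)},dp\ra=q_i\,dp_i+t_i\vartheta_i .
\]
Hence
\begin{equation}\label{theta pull}
\pi^*\theta_i=\frac12\,d\log\frac{q_i}{p_i}-\vartheta_i,\qquad
\pi^*\Theta=\Theta_S-\sum(F_i-\bar F)\,\vartheta_i .
\end{equation}
The map ${\rm id}\times\Phi_S$ preserves $d\Theta_S$ by Theorem \ref{th 3w}. It preserves the last sum in \eqref{theta pull}, because the $F_i-\bar F$ are integrals of $\Phi_S$. So it preserves $\pi^*\Omega$. By \eqref{intertwine} and Lemma \ref{lem slice}, $\Phi^*\Omega=\Omega$ on open sets arbitrarily close to the origin. Part (a) now follows by analytic continuation from the next statement, since $\Theta$ is built from $G$-equivariant expressions.

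\begin{lemma}\label{lem holo}
The form $\Theta$ is holomorphic in $(x,\kappa)$ for small $|\kappa|\,\|x\|^2$, and $d\Theta$ is non-degenerate there. At $\kappa=0$ it equals $\frac12(\la p,dq\ra-\la q,dp\ra)$.
\end{lemma}

For part (b), put
\[
w_i=F_i-\bar F-\lambda_i,\qquad\Theta'=\Theta-\sum w_i\alpha_i .
\]
The $w_i$ are functions of the $\lambda_i$, and they vanish at $\kappa=0$. By \eqref{pi2} and \eqref{theta pull}, for $g$ near the identity,
\[
\pi^*\alpha_i=-\vartheta_i-\beta_i,\qquad
\beta_i=\frac12\,d\log\frac{\tr(g^{-*}e_i)}{\tr(ge_i)} .
\]
The $\beta_i$ are closed 1-forms on $G$. Consequently
\begin{equation}\label{theta' pull}
\pi^*\Theta'=\Theta_S-\sum\lambda_i\vartheta_i+\sum w_i\beta_i .
\end{equation}
The last two sums are invariant under ${\rm id}\times\Phi_S$. As in part (a), $d\Theta'$ is $\Phi$-invariant on an open set.

On the other hand, substituting $\theta_i=\eta_i+\alpha_i$ gives
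\[
\Theta'=\sum F_i\eta_i+\bar F\sum\alpha_i+\sum\lambda_i\alpha_i .
\]
The forms $\eta_i$ are closed. So is $\sum\alpha_i$, because its pull-back is $-\sum\beta_i$. Hence $d\Theta'=\Omega'$.

In \eqref{Omega'}, the logarithms occur only through their differentials. So the coefficients of $\Omega'$ are rational in $x$, $\kappa$ and $t_1,t_2,t_3$. They are symmetric in the roots, and therefore rational in $(x,\kappa)$. In particular, the invariance holds identically. All terms are regular at $\kappa=0$ for generic $x$. There $w_i=0$, so $\Omega'=\Omega=\omega$. The Pfaffian of $\Omega'$ is thus a non-zero rational function of $(x,\ep)$, and it can vanish identically in $x$ only for finitely many $\ep$.

For $d=3$ we have $V=S$ and $\theta_i=\eta_i=\frac12d\log(q_i/p_i)$, so $\Theta'=\Theta=\Theta_S$.
\end{proof}

\noindent\emph{Proof of Lemma \ref{lem holo}.}
We have $c_i=c(t_i)$ and $m_jm_k=n(t_i)$, where
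\[
c(t)=1-\kappa\sigma_1+2\kappa t,\qquad
n(t)=1-\kappa(\sigma_1-t)+\kappa^2(t^2-\sigma_1t+\sigma_2).
\]
By \eqref{Delta}, $F_i=t_i\varphi(t_i)$ with
\[
\varphi(t)=-\frac1{4\kappa t}\log\Big(1-\frac{4\kappa t\,n(t)}{c(t)^2}\Big).
\]
This is a convergent power series in $\kappa t$, $\kappa\sigma_1$, $\kappa^2\sigma_2$, with constant term $1$. Now $\Theta=\frac12(\la p_\varphi,dq\ra-\la q_\varphi,dp\ra)$, where, by \eqref{pi},
\[
p_\varphi=\sum\varphi(t_i)\,p^{(i)}
=\frac1{2\pi\sqrt{-1}}\oint\frac{t^2p-t\,q\times p^\#+N(p)\,q^\#}{\chi(t)}\,\varphi(t)\,dt,
\]
and similarly for $q_\varphi$. If $|\kappa|\,\|x\|^2$ is small, we can integrate over a circle which encloses the roots and lies in the disc of convergence. The integral is then holomorphic in $(x,\kappa)$. At $\kappa=0$ it equals $p$. By homogeneity, the coefficients of $d\Theta$ depend only on $\sqrt\kappa\,x$, so they are close to those of $\omega$. \qed

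\section{Complete integrability}
\label{sect Liouville}

We use the following result on the argument shift method of Mishchenko and Fomenko \cite{MF}, see \cite[Theorem 2.4]{PY}. Let $\fg$ be reductive and let $b\in\fg^*$ be regular. The derivatives of all orders, in the direction $b$, of the invariant polynomials on $\fg^*$ generate an algebra $\mathcal F_b$ which is commutative for the Lie-Poisson bracket. For every semisimple coadjoint orbit $\mathcal O$, this algebra contains $\frac12\dim\mathcal O$ polynomials which are independent on $\mathcal O$.

\begin{theorem}\label{th Liouville}
There are polynomials $h_1,\ldots,h_{d-3}\in\mathcal F_b$ such that, for all but finitely many $\ep$, the $d$ rational integrals
\begin{equation}\label{complete}
h_1(M),\ \ldots,\ h_{d-3}(M),\ \Lambda_2,\ \Lambda_3,\ \wt H
\end{equation}
of $\Phi$ are functionally independent and in involution with respect to $\Omega'$. Among the integrals of Theorem \ref{th integrals}, there are $2d-3$ independent ones.
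\end{theorem}

\begin{proof}
\emph{Involutivity.} It suffices to work on an open set of points $\pi(g,x)$, with $x$ regular, at which $\Omega'$ is non-degenerate. By \eqref{theta' pull},
\[
\pi^*\Omega'=d\Theta_S-d\sum\lambda_i\vartheta_i+\sum dw_i\wedge\beta_i .
\]
Regard $\tau_a$ as a vector field on $G\times S$, and let $T$ be the plane of the vectors $\pi_*\tau_a$. These vectors annihilate all $G$-invariant functions. By \eqref{Mpi}, they also annihilate $M$. Since $\tau_a$ preserves the $t_i$,
\[
\iota_{\tau_a}\pi^*\Omega'=\iota_{\tau_a}d\Theta_S=\sum a_i\,dF_i .
\]
So the Hamiltonian vector fields of the differences $F_i-F_j$ lie in $T$. By \eqref{Fdiff}, the same is true for $\lambda_i$, $w_i$, $\Lambda_2$ and $\Lambda_3$. Therefore $\Lambda_2$ and $\Lambda_3$ are in involution with each other, with $M$, and with $\wt H$.

Next, let $\wh\xi$ be the generator of left multiplication by $\exp(t\xi)$ on $G$, so that $\pi_*\wh\xi=\xi_V$. The form $\sum\lambda_i\vartheta_i$ is invariant under $\wh\xi$. By \eqref{Mpi}, its value on $\wh\xi$ is $M_\xi\circ\pi$. Cartan's formula gives
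\[
\iota_{\wh\xi}\,\pi^*\Omega'=d(M_\xi\circ\pi)-\sum\beta_i(\wh\xi)\,dw_i .
\]
Thus the Hamiltonian vector field of $M_\xi$ equals $\xi_V$ modulo $T$. It follows that
\[
\{\wt H,M_\xi\}=\xi_V(\wt H)=0,\qquad
\{M_\eta,M_\xi\}=\xi_V(M_\eta)=M_{[\eta,\xi]}.
\]
So $M$ is a Poisson map to $\fg^*$, and the functions \eqref{complete} are in involution for any choice of $h_r\in\mathcal F_b$.

\emph{Independence.} All functions are rational in $(x,\ep)$, so it suffices to treat $\ep=0$. There $M=\mu$ and $\wt H=H$. On $S$, the functions $\Lambda_2,\Lambda_3$ are independent functions of the $t_i$. The scaling $(p,q)\mapsto(sp,s^{-1}q)$ fixes the $t_i$ and changes $H$. Hence $d\Lambda_2$, $d\Lambda_3$, $dH$ are independent at every regular point $x\in S$ with $N(p)+N(q)\ne0$. Fix such a point, and let $\mathcal O$ be the coadjoint orbit of $\mu(x)$.

We have $\omega(\eta_V,\xi_V)=\mu_{[\eta,\xi]}$. So $\dim\mathcal O$ is the rank of $\omega$ on the tangent space to $G\cdot x$. By Lemma \ref{lem slice}, this rank is $\dim W=2d-6$.

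The functional $\mu(x)$ vanishes on ${\rm Der}\,\cJ$ and on all $L(z)$ with $z\in\cJ_k$. By (J1) and (J2), the orthogonal complement of these operators in $\fg$, with respect to ${\rm Tr}(\xi\eta)$, consists of the operators $L(\sum a_ie_i)$ with $\sum a_i=0$. These are diagonalizable, so $\mathcal O$ is semisimple.

Choose $h_1,\ldots,h_{d-3}\in\mathcal F_b$ independent on $\mathcal O$. Then the $h_r(\mu)$ are independent along $G\cdot x$. The functions $\Lambda_2,\Lambda_3,H$ are constant along this orbit and have independent differentials at each of its points. Hence all $d$ functions are independent. Replacing the $h_r$ by $2d-6$ components of $\mu$ that are independent on $\mathcal O$, we obtain the last claim.
\end{proof}

The same proof applies to $\Omega$, with $\lambda_i$ replaced by $F_i-\bar F$ in \eqref{Mpi} and with $w_i=0$. Thus, for small $\ep$, the map is also completely integrable with respect to $\Omega$, with holomorphic integrals.

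\smallskip
\emph{The case $d=2$.} The subspace $p_2=p_3$, $q_2=q_3$ of $\C^3\oplus\C^3$ is invariant. The form \eqref{OmegaS} restricts to an invariant rational symplectic perturbation of the canonical form on it, which we take as both $\Omega$ and $\Omega'$. The functions $\lambda_1$ and $\wt H$ are rational integrals, and they are independent at $\ep=0$. The vector field $\tau_{(2,-1,-1)}$ is tangent to the subspace and annihilates $\wt H$. Its Hamilton function $2(F_1-F_2)$ is a non-constant function of $\lambda_1$. Hence $\{\wt H,\lambda_1\}=0$, and the map is completely integrable.

\section{Associated vector fields and commutativity of maps}
\label{sect commute}

By a \emph{block} we mean a Jordan system, or a planar system with a non-constant Hamilton function of degree at most three. A block with $d$ degrees of freedom has an invariant form $\Omega'(\ep)$ and integrals $K_1(\ep),\ldots,K_d(\ep)$ in involution. For a planar block these are \eqref{planar} and \eqref{tH}. All these objects are rational in $x$, $\ep$ and the parameters of $H$, and they are even in $\ep$.

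Let $\cA$ be a finite-dimensional local commutative $\C$-algebra, with a linear form $\ell$ such that the pairing $\ell(ab)$ is non-degenerate. Every commutative Frobenius algebra is a direct sum of such algebras. By the standard extension of scalars, we can evaluate all formulas for a block at $x\in V\otimes\cA$, and we can let the parameters of $H$ take values in $\cA$. We require that $H$ remains non-constant modulo the maximal ideal.

Take $n$ blocks $(V_s,\omega_s,H_s)$ over algebras $(\cA_s,\ell_s)$, and invertible elements $a_s\in\cA_s$. On $\bigoplus_sV_s\otimes\cA_s$, with the symplectic form $\sum_s\ell_s\circ\omega_s$, consider the Hamilton functions
\[
H_\delta=\sum_{s=1}^n\delta_s\,\ell_s(a_sH_s),\qquad\delta\in\{\pm1\}^n .
\]
Following \cite{PS6dim}, we call their vector fields \emph{associated}. Up to sign there are $2^{n-1}$ of them, and they span a space of dimension $n$.

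\begin{theorem}\label{th commute}
For all but finitely many $\ep$, the Kahan maps of the associated vector fields commute. They share the invariant rational symplectic form
\[
\sum_s\ell_s\circ\Omega_s'(\ep a_s)=\sum_s\ell_s\circ\omega_s+O(\ep^2)
\]
and the integrals $\ell_s\big(b\,K_{s,r}(\ep a_s)\big)$, where $1\le s\le n$, $1\le r\le d_s$, and $b$ runs through a basis of $\cA_s$. These integrals are functionally independent and in involution, and their number is half the dimension of the phase space.
\end{theorem}

\begin{proof}
First let $n=1$. The extension of a rational function $K$ to $V\otimes\cA$ has an $\cA$-linear differential. So the Hamiltonian vector field of $\ell(bK)$ is $bX_K$, for $\ell\circ\omega$ as well as for $\ell\circ\Omega'$. Consequently,
\[
\{\ell(bK),\ell(b'K')\}=\ell\big(bb'\{K,K'\}\big).
\]
In particular, $\ell(aH)$ has the vector field $af$. By \eqref{Kahan}, its Kahan map is $\Phi_f$ with $\ep$ replaced by $\ep a$.

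Closedness and invariance of $\Omega'$, invariance of the $K_r$, and the relations $\{K_r,K_{r'}\}=0$ are rational identities. They remain valid over $\cA$ wherever the denominators are non-zero modulo the maximal ideal. For all but finitely many $\ep$ and for generic $x$, the Pfaffian of $\Omega'$ and some $d\times d$ minor of the Jacobi matrix of $(K_1,\ldots,K_d)$ are also non-zero modulo this ideal, hence invertible. Then $\ell\circ\Omega'$ is non-degenerate, and $(K_1,\ldots,K_d)$ is a submersion to $\cA^d$. Since the functionals $\ell(b\,\cdot)$ are coordinates on $\cA$, the integrals are independent.

For general $n$, the Kahan map of $H_\delta$ is the direct product of the maps $\Phi_s^{\delta_s}$, where $\Phi_s$ is the Kahan map of $\ell_s(a_sH_s)$. These products commute, and each of them preserves the forms and the integrals of all factors.
\end{proof}

If all blocks are planar and homogeneous and all $\cA_s=\C$, then by Proposition \ref{prop split} we obtain the generic systems of \cite{PS4dim,PS6dim}, for every $m$. In the plane $I-\ep^2(f')^2=\det(I-\ep f')\,I$, so our symplectic form corresponds to their Poisson tensor $(I-\ep^2(f')^2)J$.

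\section{Conclusions}

Symplectic, completely integrable Kahan maps of cubic Hamiltonian systems need not come from direct sums of planar systems. The Jordan systems give indecomposable examples in every even dimension $2d\ge4$, and they fit into commuting systems together with the examples of Petrera and Suris. For the latter, Proposition \ref{prop split} also answers the question about algebraic integrability raised in \cite{PS6dim}: the generic invariant varieties are products of smooth affine plane cubics, hence affine parts of products of elliptic curves.

Two questions remain open. For $d>3$, the form $\Omega$ is regular near the origin but contains logarithms, while $\Omega'$ is rational but may have poles there. We have not constructed a form with both properties. Also, as in \cite{PS6dim}, the commuting maps of Theorem \ref{th commute} differ by signs on direct summands. We do not know whether the map of a single Jordan system commutes with an independent Kahan map.

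\end{document}
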